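# The critical exponent for semilinear Euler–Poisson–Darboux and Tricomi equations, and counterexamples to the Strauss conjecture in dimensions $n\ge 11$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\max\{p_S(n+\mu),1+2/n\}$ is the critical exponent for $\Box u+\frac{\mu}{t}u_t=|u|^p$, for every $n\ge2$ and every $\mu\ge0$, without symmetry assumptions. The result extends to generalized Tricomi equations with scale-invariant damping and mass. For $n\le10$, small data give global solutions for every power above the critical one. For every $n\ge11$ this last statement is false, even for $\Box u=|u|^p$: in an explicit window of larger powers, there are arbitrarily small $C_c^\infty$ data with no local solution.

## 1. Introduction

Let $n\ge2$, $p>1$ and $f,g\in C_c^\infty(\mathbb R^n)$. We study

$$
\partial_t^2u-t^{2\ell}\Delta u+\frac{\mu}{t}\partial_tu+\frac{\eta}{t^2}u=|u|^p\quad(t\ge1),\qquad (u,\partial_tu)(1)=\varepsilon(f,g).\tag{1.1}
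$$

Here $\ell,\mu\ge0$ and $\eta\in\mathbb R$, with $\eta=0$ if $\ell=\mu=0$. The family contains the wave equation, the generalized Tricomi equation ($\mu=\eta=0$), and the Euler–Poisson–Darboux (EPD) equation ($\ell=\eta=0$).

For the Tricomi equation with data at $t=0$, Ruan, Witt and Yin [RWY] obtained small global solutions above the conformal power. For large powers they had to assume that the nonlinearity is a polynomial. This suggests two questions for the whole family. What is the true lower threshold for $p$? Is a restriction on large powers really necessary?

### Known results

Let $p_S(d)$ be the positive root of $(d-1)p^2-(d+1)p-2$.

*Wave equation.* The Strauss conjecture asserts small data global existence for all $p>p_S(n)$. After work of John, Glassey, Zhou and Lindblad–Sogge, it was proved for $p\le\frac{n+3}{n-1}$ by Georgiev, Lindblad and Sogge [GLS]; see also Tataru [T]. Larger powers were treated in [LS] under smoothness restrictions. Shao and Wang [SW] completed the proof for all $p>p_S(n)$ when $n\le9$.

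*EPD equation.* The conjectured critical exponent [DLR, IS] is
$$p_c(n,\mu)=\max\{p_S(n+\mu),\,1+2/n\}.$$
Blow-up for $1<p\le p_c$ is known [W, IS, TL]. Global existence down to $p_c$ for general data has been obtained in the following cases:

- $n=1$ [D2], and $\mu\ge n+2$ [D1];
- $n=2$, in [DLR] and in the series of papers beginning with [LWY];
- $n\ge3$ and $\mu\in(0,1)\cup(1,2)$, by He, Sun and Zhang [HSZ];
- $n=3$ and $\mu\ge14/5$, by Li and Yin [LY].

In November 2026, [LY] lists $n=3$, $\mu\in\{1\}\cup(2,14/5)$ as open. To my knowledge the intermediate values of $\mu$ were open in every dimension $n\ge4$.

*Tricomi-type equations.* He, Witt and Yin [HWY] found the critical exponent when $\mu=\eta=0$. With damping and mass, Palmieri [P] proved blow-up results and conjectured the critical exponent. See [LG] for recent existence results.

### New results

A *weak solution* is a function in $L^p_{\rm loc}$ satisfying the equation and the initial conditions in the sense of distributions. A *Strichartz solution* is a weak solution in $L^{q}_{\rm loc}$, where $q=\max\{p+1,\frac{(n+1)(p-1)}2\}$. Strichartz solutions are unique (Lemma 4), and they include all locally bounded solutions.

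Put $s_c=\frac n2-\frac2{p-1}$ and $n_\ell=(\ell+1)n$. Consider the conditions

$$
(n_\ell+\mu-1)p^2-(n_\ell+\mu+1-2\ell)p-2(\ell+1)>0,\tag{S}
$$
$$
(p-1)\Big(n_\ell+\tfrac{\mu-1}2-\tfrac12\operatorname{Re}\sqrt{(\mu-1)^2-4\eta}\Big)>2,\tag{F}
$$
$$
p\in2\mathbb N\quad\text{or}\quad s_c<\min\Big\{p+\tfrac32,\ \tfrac{3p+1}2\Big\}.\tag{R}
$$

When $(\mu-1)^2\ge4\eta$, (S) and (F) are the Strauss and Fujita conditions conjectured in [P].

**Theorem 1.** *Assume (S), (F) and (R). For all $f,g\in C_c^\infty$ there is $\varepsilon_0>0$ such that (1.1) has a unique global Strichartz solution whenever $|\varepsilon|\le\varepsilon_0$. It belongs to $C([1,\infty);H^{3/2})\cap C^1([1,\infty);H^{1/2})$.*

**Theorem 2.** *Let $p\notin2\mathbb N$ and $s_c>p+\frac32$. Let $\mathcal E\subset(0,\infty)$ be countable. There are radial $f,g\in C_c^\infty$ such that, for every $\varepsilon\in\mathcal E$ and every $T>0$, problem (1.1) has neither a Strichartz solution nor a radial weak solution on $[1,1+T)\times\{|x|<T\}$.*

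**Corollary 3.** *Let $\ell=\eta=0$ and $\mu\ge0$.*

1. *For every $n\ge2$, small data global existence holds if $p>p_c(n,\mu)$ and $(n-4)(p-1)\le4$. With the known blow-up results, this shows that $p_c(n,\mu)$ is the critical exponent.*
2. *If $n\le10$, small data global existence holds for every $p>p_c(n,\mu)$.*
3. *If $n\ge11$, it fails for every $p\notin2\mathbb N$ strictly between the two numbers $\frac14\big(n-1\pm\sqrt{n^2-10n-7}\big)$. All these powers exceed $p_c(n,\mu)$.*

*Proof.* Here (S) and (F) together are equivalent to $p>p_c(n,\mu)$, and $p_c<\frac{n+3}{n-1}$. Condition (R) holds if $s_c\le2$, which gives (1). With $x=p-1$, the inequality in (R) says that $x+\frac2x>\frac{n-5}2$ and $\frac{3x}2+\frac2x>\frac{n-4}2$. The left sides are at least $2\sqrt2$ and $2\sqrt3$, which gives (2). The interval in (3) is the set where $s_c>p+\frac32$; apply Theorem 2 with $\mathcal E=\{1/j:j\ge1\}$. ∎

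Thus the Strauss conjecture, as a statement about all $p>p_S(n)$, holds exactly when $n\le10$. For $n=11$ it holds for $p_S<p\le2$ and for $p>3$, and it fails for $2<p<3$.

Among powers satisfying (S) and (F), the two theorems leave open only the borderline $s_c=p+\frac32$ and, for $n\ge12$, the powers $p<2$ with $\frac{3p+1}2\le s_c<p+\frac32$.

### Methods and credit

For $p\le\frac{n+3}{n-1}$ we use a weighted estimate of the type in [GLS], in Tataru's hyperbolic coordinates. The fundamental solution is obtained by an integral transform, as in Yagdjian's work [Y]. The key observation is that it splits into finitely many time integrals of the free hyperbolic propagator and a remainder with a pointwise bound. This treats all $\ell,\mu,\eta$ at once.

For larger $p$ we follow the iteration scheme of [LS], using a scale-invariant chain rule that goes beyond the Hölder exponent of $|u|^p$. Such gains originate with Bourdaud–Meyer [BM], Oswald, Sickel and Kateb [K], and our use of $Q$-variation comes from that literature. Pineau and Taylor [PT] exploited such gains for Schrödinger and heat equations, proved nonexistence in high Sobolev spaces, and anticipated applications to wave equations.

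Theorem 2 excludes even radial $L^p_{\rm loc}$ solutions. The nonlinearity creates a weak singularity on an incoming light cone, and this singularity cannot survive focusing. A positivity argument rules out cancellation. A different construction, for large solutions of systems with $n\ge11$, is due to Tao [Ta].

## 2. Reduction and preliminaries

Throughout, $m=\frac{n-1}2$, $q_0=\frac{2(n+1)}{n-1}$ and $\Box=\partial_t^2-\Delta$.

Put $t_*=t^{\ell+1}/(\ell+1)$, $\mu_*=\frac{\mu+\ell}{\ell+1}$ and $v=t_*^{\mu_*/2}u$. In the time variable $t_*$, equation (1.1) becomes
$$\Box v+(\tfrac14-\nu^2)t_*^{-2}v=c\,t_*^{-a}|v|^p,$$
where $c>0$ and
$$
\nu^2=\frac{(\mu-1)^2-4\eta}{4(\ell+1)^2},\qquad a=\frac{\mu_*(p-1)}2+\frac{2\ell}{\ell+1}\ge0.
$$
Let $\nu_0=|\operatorname{Re}\nu|$. Rename $t_*$ as $t$, and translate time so that the data are given at some $t_0\ge2$ and are supported in $|x|\le t_0-1$. We obtain

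$$
Pv:=\Box v+V(t)v=K(t)|v|^p,\qquad V=\frac{1/4-\nu^2}{t^2}+O(t^{-3}),\quad 0<K\lesssim t^{-a}.\tag{2.1}
$$

The functions $V,K$ are smooth near $[t_0,\infty)$. Either $a>0$, or $V=0$ and $K=1$. In Sections 3 and 5 all solutions and sources are supported in
$$\mathcal D=\{t\ge t_0,\ |x|\le t-1\}.$$
Define $\theta=\frac{2-a}{p-1}-m$. Direct substitution gives

$$
\text{(S)}\iff\theta<\frac1p,\qquad\qquad \text{(F)}\iff\theta<\frac n2-\nu_0.\tag{2.2}
$$

Call $(q,r)$ *admissible* if $2\le q\le\infty$, $2\le r<\infty$ and
$$\gamma(q,r):=n\Big(\frac12-\frac1r\Big)-\frac1q\ \ge\ \frac{n+1}{(n-1)q}.$$
Write $v[t]=(v(t),\partial_tv(t))$ and $\mathcal H^s=\dot H^s\times\dot H^{s-1}$. For admissible $(q,r)$ and $(\tilde q,\tilde r)$, the Strichartz estimates [GV, KT] on a time interval starting at $T$ read

$$
\|v[\cdot]\|_{L^\infty\mathcal H^s}+\|v\|_{L^q\dot B^{s-\gamma(q,r)}_{r,2}}\lesssim\|v[T]\|_{\mathcal H^s}+\|\Box v\|_{L^{\tilde q'}\dot B^{s-1+\gamma(\tilde q,\tilde r)}_{\tilde r',2}}.\tag{2.3}
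$$

In particular,

$$
\|v[\cdot]\|_{L^\infty\mathcal H^{1/2}}+\|v\|_{L^{q_0}_{t,x}}\lesssim\|v[T]\|_{\mathcal H^{1/2}}+\|\Box v\|_{L^{q_0'}_{t,x}}.\tag{2.4}
$$

**Lemma 4.** *A Strichartz solution of (2.1) in a backward light cone is determined by its data on the base. A global Strichartz solution supported in $\mathcal D$, with smooth data, lies in $CH^{3/2}\cap C^1H^{1/2}$.*

*Proof.* Let $q=\min\{p+1,q_0\}$. A Strichartz solution satisfies $|v|^{p-1}\in L^{q/(q-2)}_{\rm loc}$. On a bounded backward cone, (2.4) and Hölder's inequality show that the Duhamel operator maps $L^{q'}$ to $L^q$.

Suppose $z\in L^q$ solves $\Box z=Hz$ there, with $H\in L^{q/(q-2)}$. Cutting the cone into time slabs on which $H$ is small gives
$$\|z\|_{L^q}\le C\|z[t_0]\|_{\mathcal H^{1/2}},$$
where $C$ depends only on the cone and the norm of $H$. Applied to the difference of two solutions, this gives uniqueness.

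Applied to spatial difference quotients, it gives $\nabla v\in L^q_{\rm loc}$. Hence $\Box v$ and $\Box\nabla v$ lie in $L^{q'}_{\rm loc}\subset L^{q_0'}_{\rm loc}$, and (2.4) gives the regularity. ∎

## 3. Proof of Theorem 1 for $p\le\frac{n+3}{n-1}$

### 3.1. The fundamental solution

Let $\chi_+^z(x)=x_+^z/\Gamma(z+1)$, continued analytically in $z$. Then $\chi_+^{z}*\chi_+^{w}=\chi_+^{z+w+1}$. The operator $\sin(\sigma|D|)/|D|$ has kernel $\frac12\pi^{-m}\chi_+^{-m}(\sigma^2-|x|^2)$.

The identities between such distributions used below are elementary when $-m$ is replaced by $z$ with $\operatorname{Re}z>0$. They extend to $z=-m$ by analytic continuation. The integrals in $\sigma$ converge because $\chi_+^z(\sigma^2-|\cdot|^2)=O(\sigma^{n+2\operatorname{Re}z})$ as a distribution.

**Lemma 5.** *The forward fundamental solution of $P_0=\Box+(\frac14-\nu^2)t^{-2}$ is*
$$
c_n(tt')^{-m}\,G\Big(\frac{(t-t')^2-|x-x'|^2}{4tt'}\Big),\qquad t>t'>0.
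$$
*Here $G$ is supported in $[0,\infty)$, is smooth on $(0,\infty)$, and has these properties:*

1. *$G-\sum_{k=0}^nc_k\chi_+^{k-m}$ is a locally bounded function, for suitable constants $c_k$.*
2. *$|G(Z)|\lesssim Z^{-\vartheta}$ for $Z\ge1$, for each $\vartheta<\frac n2-\nu_0$.*
3. *$G=\chi_+^{-m}$ if $\nu=\frac12$.*

*Proof.* The function $\mathcal R(z)={}_2F_1(\frac12+\nu,\frac12-\nu;1;-z)$ solves
$$z(1+z)\mathcal R''+(1+2z)\mathcal R'+(\tfrac14-\nu^2)\mathcal R=0.$$
The function $z(t,\sigma)=\frac{(t-t')^2-\sigma^2}{4tt'}$ satisfies $t^2(z_t^2-z_\sigma^2)=z(1+z)$ and $t^2(z_{tt}-z_{\sigma\sigma})=1+2z$. So $\mathcal R(z)$ solves the one-dimensional equation $P_0\mathcal R=0$, is even in $\sigma$, and equals $1$ on $\sigma=t-t'$.

It follows that the solution operator of $P_0$ with data $(0,\mathrm{Id})$ at time $t'$ is
$$
\int_0^{t-t'}\mathcal R(z)\cos(\sigma|D|)\,d\sigma=\frac{\sin((t-t')|D|)}{|D|}+\int_0^{t-t'}\mathcal R'(z)\,\frac{\sin(\sigma|D|)}{|D|}\,\frac{\sigma\,d\sigma}{2tt'}.
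$$
Insert the free kernel and change variables from $\sigma$ to $z$. This gives the stated formula with
$$G=\chi_+^{-m}+(\mathcal R'1_{(0,\infty)})*\chi_+^{-m}.$$

Property (3) is now clear, and Taylor's formula gives (1) with $c_k=\mathcal R^{(k)}(0)$. Summing the Taylor series shows that
$$G(Z)=Z^{-m}\,\mathbf F(\tfrac12+\nu,\tfrac12-\nu;1-m;-Z)$$
for $0<Z<1$, and hence for all $Z>0$ by analyticity. Here $\mathbf F$ is the regularized hypergeometric function. Its differential equation has exponents $\frac12\pm\nu$ at infinity, which gives (2). ∎

### 3.2. A weighted dispersive estimate

In $\{|x|<t\}$ write $(t,x)=\rho y$, where $\rho=e^\tau=\sqrt{t^2-|x|^2}$ and $y$ lies on the unit hyperboloid $\mathbb H^n$. Let $r$ be the hyperbolic distance from $y$ to $(1,0)$, and put $h=\cosh r=t/\rho$. Let $d=d(y,y')$ be the hyperbolic distance. Then
$$dt\,dx=\rho^{n+1}d\tau\,dy,\qquad (t-t')^2-|x-x'|^2=2\rho\rho'\big(\cosh(\tau-\tau')-\cosh d\big).$$

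By Lemma 5, the forward solution of $P_0v=F$ satisfies
$$(\rho^mv)(\tau)=\int_{\tau'<\tau}S(\tau-\tau')\,(\rho^{m+2}F)(\tau')\,d\tau'.$$
Up to a constant factor, $S(\tau)$ has the kernel
$$
\Lambda^{-m}G(Z),\qquad Z=\frac{\cosh\tau-\cosh d}{\Lambda},\qquad\Lambda=2h(y)h(y')\approx e^{r+r'}.
$$

Let $S_k(\tau)$ be the operator with kernel $\chi_+^{k-m}(\cosh\tau-\cosh d)$. We have $\rho^{m+2}\Box\rho^{-m}=\partial_\tau^2+D_0^2$, where $D_0^2=-\Delta_{\mathbb H^n}-m^2$. By Lemma 5(3), $S_0(\tau)$ is therefore a constant multiple of $\sin(\tau D_0)/D_0$.

Fix $2<q\le q_0$ and put $\theta_q=m(1-\frac2q)$, so that $\theta_q\le\frac2q<1$. Write $\|\cdot\|$ for the operator norm from $L^{q'}(\mathbb H^n)$ to $L^q(\mathbb H^n)$. Tataru's dispersive estimate ([T, Theorem 3]; see also [WZ]) gives

$$
\|S_0(\tau)\|\lesssim(1+\tau)(\sinh\tau)^{-\theta_q}.\tag{3.1}
$$

We also use a standard bound. A kernel bounded by $1_{\{d\le j\}}$ has $L^2$ operator norm $O((1+j)e^{mj})$, by Schur's test with the spherical function $\varphi_0(r)\lesssim(1+r)e^{-mr}$. Interpolation with the trivial $L^1\to L^\infty$ bound gives

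$$
\|1_{\{d\le j\}}\|\lesssim(1+j)e^{2mj/q}.\tag{3.2}
$$

**Proposition 6.** *If $\beta\ge0$ and $\vartheta<\min\{\theta_q+\beta,\frac n2-\nu_0\}$, then*
$$\|h^{-\beta}S(\tau)h^{-\beta}\|\lesssim\min(1,\tau)^{-\theta_q}e^{-\vartheta\tau}\qquad(\tau>0).$$

*Proof.* For $k\ge1$,
$$
S_k(\tau)=\int_0^\tau\frac{(\cosh\tau-\cosh\sigma)^{k-1}}{(k-1)!}\,S_0(\sigma)\sinh\sigma\,d\sigma.
$$
So (3.1) gives, for every $k\ge0$,

$$
\|S_k(\tau)\|\lesssim\min(1,\tau)^{-\theta_q}(1+\tau)e^{(k-\theta_q)\tau}.\tag{3.3}
$$

On $\{d\le\tau-1\}$ we have $\cosh\tau-\cosh d\approx e^\tau$, so there the kernel of $S_k$ is a function of size $O(e^{(k-m)\tau})$. Let $S_k^\sharp$ be $S_k$ with this part of the kernel removed. By (3.2), $S_k^\sharp$ also satisfies (3.3). Decompose the kernel of $S$ as
$$\Lambda^{-m}G(Z)=\sum_{k=0}^nc_k\Lambda^{-k}S_k^\sharp+\mathcal K.$$

*The singular terms.* Split $\mathbb H^n$ into the annuli $\{j\le r<j+1\}$ with $0\le j<\lceil\tau\rceil$, and the region $\{r\ge\lceil\tau\rceil\}$, indexed by $j=\lceil\tau\rceil$. On the support of $S^\sharp_k$ we have $r+r'\ge d\ge\tau-1$. So only pairs of pieces with $j+j'\ge\tau-3$ interact, and
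$$
\|h^{-k-\beta}S_k^\sharp h^{-k-\beta}\|\lesssim(1+\tau)^2e^{-(k+\beta)\tau}\|S_k^\sharp\|\lesssim\min(1,\tau)^{-\theta_q}e^{-\vartheta\tau}.
$$

*The remainder.* The kernel $\mathcal K$ is a function supported in $\{d\le\tau\}$. There are three cases.

- If $\tau-1<d\le\tau$, then $\Lambda\gtrsim e^\tau$ and $Z\lesssim1$. Lemma 5(1) gives $|\mathcal K|\lesssim\Lambda^{-m}\lesssim e^{-m\tau}$.
- If $d\le\tau-1$ and $r+r'\ge\tau$, then $Z\approx e^{\tau-r-r'}\lesssim1$. Hence $|\mathcal K|\lesssim(\Lambda Z)^{-m}\approx e^{-m\tau}$.
- If $d\le\tau-1$ and $r+r'<\tau$, then Lemma 5(2) gives $|\mathcal K|\lesssim e^{-m(r+r')}e^{-\vartheta(\tau-r-r')}$.

Note that $\min(r+r',\tau)\ge d$, and that $m+\beta-\vartheta>m-\theta_q=2m/q$. In all three cases, therefore,
$$
\Lambda^{-\beta}|\mathcal K|\lesssim e^{-\vartheta\tau}e^{-(m+\beta-\vartheta)\min(r+r',\tau)}\le e^{-\vartheta\tau}e^{-(m+\beta-\vartheta)d}.
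$$
By (3.2), summed over unit shells in $d$, this kernel has norm $O(e^{-\vartheta\tau})$. ∎

### 3.3. The fixed point

Take $q=p+1\le q_0$ and $\beta=\min\{\frac a{p+1},1-\theta_q\}\ge0$. Since $\theta<1/p$,
$$\theta_q+\frac a{p+1}=\frac{2-(p-1)\theta}{p+1}>\theta.$$
Together with (2.2), this gives $\theta<\min\{\theta_q+\beta,\frac n2-\nu_0\}$. For functions supported in $\mathcal D$, where $\tau\ge0$, define
$$
\|v\|_X=\|\rho^{m+\theta}h^{-\beta}v\|_{L^q(d\tau dy)},\qquad\|F\|_Y=\|\rho^{m+\theta+2}h^{\beta}F\|_{L^{q'}(d\tau dy)}.
$$

Proposition 6, with $\vartheta$ slightly larger than $\theta$, gives $e^{\theta\tau}\|h^{-\beta}S(\tau)h^{-\beta}\|\lesssim\tau^{-2/q}$. By the Hardy–Littlewood–Sobolev inequality, the forward solution operator $R_0$ of $P_0$ maps $Y$ to $X$.

Next let $V_1=P-P_0=O(t^{-3})$. The norm of multiplication by $V_1$ from $X$ to $Y$ is at most
$$\|\rho^2h^{2\beta}V_1\|_{L^{q/(q-2)}(\mathcal D)}\lesssim\|e^{-\tau}h^{2\beta-3}\|_{L^{q/(q-2)}(\{\tau\ge0\})}.$$
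This is finite because $3-2\beta>2\theta_q$. Cut $\mathcal D$ into finitely many slabs in $t$, the last one unbounded, on each of which this norm is small. By causality, $I+R_0V_1$ is block triangular on $X$ with invertible diagonal blocks. Hence the forward solution operator $R=(I+R_0V_1)^{-1}R_0$ of $P$ also maps $Y$ to $X$.

Let $\varepsilon v_{\rm lin}$ solve $Pv=0$ with the given data. Take $\chi(t)\in C_c^\infty$ equal to $1$ near $t_0$. Then $v_{\rm lin}=\chi v_{\rm lin}-RP(\chi v_{\rm lin})\in X$.

Finally, $K\lesssim\rho^{-a}h^{-a}$, $(p-1)(m+\theta)=2-a$ and $(p+1)\beta\le a$. So Hölder's inequality gives
$$
\big\|K(|v|^p-|w|^p)\big\|_Y\lesssim(\|v\|_X+\|w\|_X)^{p-1}\|v-w\|_X.
$$
For small $\varepsilon$, the map $v\mapsto\varepsilon v_{\rm lin}+R(K|v|^p)$ is a contraction on a small ball of $X$. Its fixed point is a global weak solution in $L^{p+1}_{\rm loc}$. Lemma 4 completes the proof in this range. ∎

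## 4. A scale-invariant chain rule

**Lemma 7.** *Let $1<r,r_1,r_2<\infty$ with $\frac1r=\frac1{r_1}+\frac{p-1}{r_2}$. Let $\sigma>0$, and assume $\sigma<p+\frac1r$ unless $p\in2\mathbb N$. Then for real $u\in L^{r_1}\cap L^{r_2}(\mathbb R^n)$,*
$$\big\||u|^p\big\|_{\dot B^\sigma_{r,2}}\lesssim\|u\|_{\dot B^\sigma_{r_1,2}}\|u\|_{L^{r_2}}^{p-1}.$$

*Proof.* Normalize $\|u\|_{r_2}=1$. Let $u_i$ be the Littlewood–Paley pieces of $u$. Put $c_i=2^{i\sigma}\|u_i\|_{r_1}$ and $\tilde c_k=\sum_i2^{-\epsilon|i-k|}c_i$, with $\epsilon>0$ small. Fix an integer $M>\max\{p+2,p\sigma\}$.

By the characterization of Besov norms through differences in the coordinate directions, it suffices to prove

$$
\big\|\Delta_h^M|u|^p\big\|_r\lesssim2^{-k\sigma}\tilde c_k\qquad(2^{-k-1}<h\le2^{-k}).\tag{4.1}
$$

Here $\Delta_h$ is the difference with step $he_1$. Below, primes and $g^{(j)}$ denote derivatives in $x_1$.

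Let $g=\sum_{i\le k}u_i$. Then $\||u|^p-|g|^p\|_r\lesssim\|u-g\|_{r_1}\lesssim2^{-k\sigma}\tilde c_k$, so we may replace $u$ by $g$ in (4.1).

For $1\le\lambda\le p$, define $\varrho_\lambda$ by $\frac\lambda{\varrho_\lambda}=\frac1{r_1}+\frac{\lambda-1}{r_2}$. Interpolation gives $\|u_i\|_{\varrho_\lambda}^\lambda\lesssim2^{-i\sigma}c_i$. By Jensen's inequality,

$$
\Big(\sum_{i\le k}2^{(i-k)\alpha}\|u_i\|_{\varrho_\lambda}\Big)^\lambda\lesssim2^{-k\sigma}\tilde c_k\qquad\text{if }\alpha\lambda>\sigma.\tag{4.2}
$$

Put
$$b_j(x)=h^j\sup_{0\le y\le Mh}|g^{(j)}(x+ye_1)|,\qquad b=\max_{0\le j\le M}b_j.$$
Bound each supremum by the value at $y=0$ plus the integral of the derivative. Bernstein's inequality then gives $\|b\|_{r_2}\lesssim1$ and $\|b_j\|_{\varrho_\lambda}\lesssim\sum_{i\le k}2^{(i-k)j}\|u_i\|_{\varrho_\lambda}$. By Hölder's inequality and (4.2),

$$
\|b^{p-\lambda}b_j^\lambda\|_r\lesssim2^{-k\sigma}\tilde c_k\qquad\text{if }1\le\lambda\le p\text{ and }j\lambda>\sigma.\tag{4.3}
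$$

If $p\in2\mathbb N$, the Leibniz rule gives $|\Delta_h^M(g^p)|\lesssim b^{p-1}\sum_{M/p\le j\le M}b_j$, and (4.3) with $\lambda=1$ finishes the proof.

Now let $\sigma<p+\frac1r$. We claim that

$$
\big|\Delta_h^M|g|^p\big|\lesssim b^p\sum_{j=1}^M(b_j/b)^{M/j}.\tag{4.4}
$$

This is trivial if $b_j\ge b/(2M)$ for some $j\ge1$. Otherwise $b=b_0$, and $b/2\le|g|\le b$ on the whole segment. Faà di Bruno's formula then bounds the left side by a sum of terms $b^p\prod_l(b_{j_l}/b)$ with $\sum_lj_l=M$. This proves (4.4).

For $j\ge2$, apply (4.3) with $\lambda=\min\{p,M/j\}$. This is allowed because $j\lambda\ge\min\{2p,M\}>p+1>\sigma$.

For $j=1$, use $b_1\le h|g'|+Mb_2$ and $b\ge\max\{|g|,h|g'|\}$. Up to the term $j=2$, this leaves
$$\Phi=(h|g'|)^p\min\{1,h|g'|/|g|\}^2.$$
Put $Q=pr=\varrho_p$, and fix a line parallel to $e_1$. Let $J$ be a component of $\{g'\ne0\}$ on this line, and let $D_J=\sup_J|g'|$. Substituting $y=g$ gives
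$$
\int_J\Phi^r\,dx_1\le h^QD_J^{Q-1}\int_{\mathbb R}\min\{1,hD_J/|y|\}^2dy=4h^{Q+1}D_J^Q.
$$

Let $\operatorname{Var}_Q\phi=\sup\big(\sum_l|\phi(y_l)-\phi(x_l)|^Q\big)^{1/Q}$, taken over families of nonoverlapping intervals $[x_l,y_l]$. Since $g'$ tends to zero at the ends of each $J$,
$$\Big(\sum_JD_J^Q\Big)^{1/Q}\le\operatorname{Var}_Qg'\le\sum_{i\le k}\operatorname{Var}_Qu_i'.$$
Moreover,
$$\operatorname{Var}_Q\phi\lesssim2^{i/Q}\big(\|\phi\|_{L^Q(\mathbb R)}+2^{-i}\|\phi'\|_{L^Q(\mathbb R)}\big).$$
To see this, use Hölder's inequality on the intervals shorter than $2^{-i}$. On the others, bound each endpoint value by Sobolev's inequality on a subinterval of length $2^{-i}$.

Integrating in the remaining variables, with Minkowski's and Bernstein's inequalities, we get
$$\|\Phi\|_r\lesssim\Big(\sum_{i\le k}2^{(i-k)(1+1/Q)}\|u_i\|_Q\Big)^p.$$
Since $p(1+\frac1Q)=p+\frac1r>\sigma$, (4.2) applies. ∎

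## 5. Proof of Theorem 1 for $p>\frac{n+3}{n-1}$

Now $s:=s_c\in(\frac12,\frac n2)$ and $q_c:=\frac{(n+1)(p-1)}2>q_0$. The pair $(q_c,q_c)$ is admissible, and $\gamma(q_c,q_c)=s$.

### 5.1. Exponents

We choose admissible pairs $(q_1,r_1)$, $(q_2,r_2)$, $(\tilde q,\tilde r)$ such that

$$
\gamma(q_1,r_1)+\gamma(\tilde q,\tilde r)=1,\qquad\gamma(q_2,r_2)=s,\qquad\frac1{\tilde q'}=\frac1{q_1}+\frac{p-1}{q_2}.\tag{5.1}
$$

These identities imply $\frac1{\tilde r'}=\frac1{r_1}+\frac{p-1}{r_2}$. We also require that $\sigma=s-\gamma(q_1,r_1)$ satisfy the hypothesis of Lemma 7 with $r=\tilde r'$.

If $p\in2\mathbb N$ or $s\le\frac32$, take $q_1=r_1=\tilde q=\tilde r=q_0$ and $q_2=r_2=q_c$. Then $\sigma=s-\frac12$ is allowed.

Otherwise $n\ge4$. Put $e=\max\{0,1-\frac p2\}$ and
$$\frac1{\tilde q}=e,\qquad\frac1{\tilde r}=\frac12-\frac em,\qquad q_1=2,\qquad q_2=\max\{2,2(p-1)\}.$$
Then $(\tilde q,\tilde r)$ is admissible, with $\gamma(\tilde q,\tilde r)=\frac{n+1}{n-1}e$. Define $r_1,r_2$ by (5.1). They are finite because $n\ge4$ and $\frac1{q_2}<\frac2{p-1}$.

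The pair $(q_2,r_2)$ is admissible because $s>\frac32$. The pair $(q_1,r_1)$ is admissible if $e+\frac12\le\frac{n-1}{n+1}$, which holds because $n\ge4$ and $p-1>\frac4{n+1}$. Finally $\sigma>0$, and $\sigma<p+\frac1{\tilde r'}$ is equivalent to $s<p+\frac32-e$. This is (R).

For a time interval $I$, set
$$
\|v\|_{\mathcal S(I)}=\|v[\cdot]\|_{L^\infty\mathcal H^s}+\|v\|_{L^{q_1}\dot B^\sigma_{r_1,2}}+\|v\|_{L^{q_2}L^{r_2}}+\|v\|_{L^{q_c}_{t,x}},\qquad\|F\|_{\mathcal N(I)}=\|F\|_{L^{\tilde q'}\dot B^\sigma_{\tilde r',2}}.
$$
Lemma 7 and Hölder's inequality in time give

$$
\big\||v|^p\big\|_{\mathcal N(I)}\lesssim\|v\|_{\mathcal S(I)}^p.\tag{5.2}
$$

### 5.2. Linear estimates

For $v$ supported in $\mathcal D$ we have $\|v(t)\|_{\dot H^{s-1}}\lesssim t\|v(t)\|_{\dot H^s}$. On $I=[T,2T]$, treat $Vv$ as a source in $L^1\dot H^{s-1}$, and divide $I$ into a bounded number of pieces. Since $\dot B^0_{r,2}\subset L^r$ for $2\le r<\infty$, estimate (2.3) gives

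$$
\|v\|_{\mathcal S(I)}\lesssim\|v[T]\|_{\mathcal H^s}+\|Pv\|_{\mathcal N(I)},\tag{5.3}
$$

uniformly in $T\ge t_0$. In the same way, (2.4) holds on $I$ with $P$ in place of $\Box$.

**Lemma 8.** *Let $\kappa_0>\max\{0,\nu_0+\frac12-\frac n2-s\}$. Suppose $t_0\le T'\le T$, $Pv=0$ on $[T',T]$, and $v[T']$ is supported in $|x|\le T'$. Then*
$$\|v[T]\|_{\mathcal H^s}\lesssim(T/T')^{\kappa_0}\|v[T']\|_{\mathcal H^s}.$$

*Proof.* Rescale so that $T'=1$. The form of $V$ in (2.1) is preserved, uniformly in $T'$. Let $E(t,\xi)=(t^{-1}+|\xi|)|\hat v|+|\partial_t\hat v|$.

In the zone $t|\xi|\ge1$ we have $\int|V|\,|\xi|^{-1}dt\lesssim1$. By the energy inequality, $E$ grows there by at most a bounded factor.

In the zone $t|\xi|\le1$, the vector $\mathbf y=(\hat v,t\partial_t\hat v)$ solves
$$
t\partial_t\mathbf y=\left[\begin{pmatrix}0&1\\ \nu^2-\frac14&1\end{pmatrix}+O(t^2|\xi|^2+t^{-1})\right]\mathbf y.
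$$
The matrix has eigenvalues $\frac12\pm\nu$, and the error has bounded integral against $dt/t$. So $|\mathbf y(t)|\lesssim t^{1/2+\nu_1}|\mathbf y(1)|$ for any $\nu_1>\nu_0$.

Thus $E(T,\xi)\lesssim E(1,\xi)$ for $|\xi|\ge1$. For $|\xi|\le1$,
$$
E(T,\xi)\lesssim\min\{T,|\xi|^{-1}\}^{\nu_1-1/2}E(1,\xi)\lesssim T^{\kappa_0}|\xi|^{-(\nu_1-1/2-\kappa_0)_+}\|v[1]\|_{\mathcal H^s}.
$$
The last step uses the compact support and $s<n/2$. If $\nu_1$ is close to $\nu_0$, then $|\xi|^{s-1-(\nu_1-1/2-\kappa_0)_+}$ is square integrable on $|\xi|\le1$. ∎

### 5.3. Iteration

Let $I_k=[2^kt_0,2^{k+1}t_0]$. Put $v_{-1}=0$, and let $v_{i+1}$ solve $Pv_{i+1}=K|v_i|^p$ with the given data.

Suppose $a>0$, and put $\kappa=\frac a{p-1}=\frac12-s-\theta>0$. By (2.2), Lemma 8 holds with some $\kappa_0<\kappa$. Split the source over the intervals $I_j$. Then (5.2), (5.3) and Lemma 8 give
$$
\|v_{i+1}\|_{\mathcal S(I_k)}\lesssim2^{k\kappa_0}|\varepsilon|+\sum_{j\le k}2^{(k-j)\kappa_0}2^{-aj}\|v_i\|_{\mathcal S(I_j)}^p.
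$$
Since $p\kappa-a=\kappa$, the numbers $x_i=\sup_k2^{-k\kappa}\|v_i\|_{\mathcal S(I_k)}$ satisfy $x_{i+1}\le C|\varepsilon|+Cx_i^p$. So $x_i\lesssim|\varepsilon|$ for all $i$ when $\varepsilon$ is small.

If $a=0$, then $V=0$. The same bound, with $\kappa=0$, follows from (2.3) and (5.2) on $[t_0,\infty)$.

In both cases $\|K|v_i|^{p-1}\|_{L^{(n+1)/2}(I_k\times\mathbb R^n)}\lesssim|\varepsilon|^{p-1}$, uniformly in $i$ and $k$. Let $d_{i,k}=\|v_{i}-v_{i-1}\|_{L^{q_0}(I_k\times\mathbb R^n)}$. Estimate (2.4) for $P$ gives
$$d_{i+1,k}\le C|\varepsilon|^{p-1}d_{i,k}+C_k\sum_{j<k}d_{i,j},$$
with $C$ independent of $k$. If $C|\varepsilon|^{p-1}\le\frac12$, induction on $k$ shows that $\sum_id_{i,k}<\infty$ for every $k$.

So $v_i$ converges in $L^{q_0}_{\rm loc}$ to some $v$, and $v\in L^{q_c}_{\rm loc}$ by Fatou's lemma. Also $|v_i|^p\to|v|^p$ in $L^{q_0'}_{\rm loc}$. Thus $v$ is a global Strichartz solution, and Lemma 4 completes the proof of Theorem 1. ∎

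## 6. Proof of Theorem 2

Assume $p\notin2\mathbb N$ and
$$\omega:=s_c-p-\tfrac32=m-\tfrac2{p-1}-p-1>0.$$
Translate time in (2.1) so that the data are given at $t=0$. We use only that $V,K$ are smooth near $t=0$ and that $K>0$.

Fix a small $L>0$, and let $\mathcal Z_L=[0,2L)\times\{|x|<2L\}$. For radial $v$, put
$$r=|x|,\qquad U=r^mv,\qquad\xi=t+r-L,\qquad\zeta=r-t+L.$$
In $r>0$ the equation becomes

$$
U_{\xi\zeta}=H:=AU-B|U|^p,\qquad A=\tfrac14\Big(\frac{m(m-1)}{r^2}+V\Big),\quad B=\tfrac14Kr^{-m(p-1)}>0.\tag{6.1}
$$

The ray $\{\xi=0,\ 0<\zeta<2L\}$ is the incoming light cone from $\{t=0,|x|=L\}$ to the point $(L,0)$.

We will use one-dimensional uniqueness. Consider a characteristic triangle with base on $t=0$ and closure in $r>0$. There, a weak solution $U\in L^p$ with smooth data is given by d'Alembert's formula with an integrable source. It is therefore continuous, and Gronwall's inequality shows that it is determined by its data.

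### 6.1. A constraint on every radial weak solution

**Proposition 9.** *Let $v$ be a radial weak solution on $\mathcal Z_L$ with smooth data, and suppose $v(0,x)\ne0$ on $|x|=L$. Then for almost every $\zeta\in(0,2L)$, the function $U(\cdot,\zeta)$ is $C^1$ near $0$, and*
$$U(0,\zeta)=0\ \Longrightarrow\ U_\xi(0,\zeta)=0.$$

*Proof.* The nonlinearity is smooth away from zero. By one-dimensional uniqueness, $U$ is therefore smooth near $(t,r)=(0,L)$.

Take $\zeta_0<2L$ arbitrarily close to $2L$. Choose a small interval $I=[-z_0,z_0]$, put $I_\zeta=\zeta I$, and arrange that $I_{\zeta_0}\times\{\zeta_0\}$ lies in the smooth region and in $\{t>0\}$. We work in the wedge $\{0<\zeta\le\zeta_0,\ \xi\in I_\zeta\}$, where $r\approx\zeta$.

Write $p=k+\alpha$ with $k\in\mathbb N$ and $0<\alpha\le1$. Let $[\phi]_J$ be the $\alpha$-Hölder seminorm of $\phi^{(k)}$ on $J$. Define
$$Y_\zeta(z)=\zeta^{-p-1}U(\zeta z,\zeta)\quad(z\in I),\qquad M(\zeta)=\|Y_\zeta\|_{L^p(I)}.$$

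**Step 1: a bound near the tip.** We use the standard test function method. Let $\chi\ge0$ be a bump function equal to $1$ on the unit ball, and put $\varphi=\chi\big(\frac{t-L}R,\frac xR\big)^{2p'}$. Then $|P\varphi|\lesssim R^{-2}\varphi^{1/p}$. Testing the equation against $\varphi$ and using Hölder's inequality gives
$$\int|v|^p\varphi\lesssim R^{n+1-2p'}$$
for small $R$. In terms of $M$, this implies

$$
\int_R^{2R}\big(\zeta^{-\omega}M(\zeta)\big)^p\,\frac{d\zeta}\zeta\lesssim1\qquad(0<R\le\zeta_0/2).\tag{6.2}
$$

**Step 2: regularity in $\xi$.** For $\xi\in I_\zeta$, define

$$
W(\xi,\zeta)=U_\xi(\xi,\zeta_0)-\int_\zeta^{\zeta_0}H(\xi,\zeta')\,d\zeta'.\tag{6.3}
$$

Since $H\in L^1_{\rm loc}$, equation (6.1) shows that $U(\cdot,\zeta)$ is absolutely continuous with derivative $W(\cdot,\zeta)$, for almost every $\zeta$.

Let $\zeta$ range over a compact subinterval of $(0,\zeta_0]$, and take all norms over $I_\zeta$. Then $W$ is bounded in $L^1$, so $\|U\|_{C^0}\lesssim1+M$. Suppose $\|U\|_{C^j}\lesssim1+M$ for some $0\le j\le k$. Then $\|H\|_{C^j}\lesssim1+M^p$, which is integrable in $\zeta$. By (6.3), $W$ is bounded in $C^j$, so $\|U\|_{C^{j+1}}\lesssim1+M$.

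We thus reach $\|U\|_{C^{k+1}}\lesssim1+M$, and hence $\|H\|_{C^{k,\alpha}}\lesssim1+M^p$. Therefore
$$D(\zeta):=[W(\cdot,\zeta)]_{I_\zeta}$$
is locally bounded on $(0,\zeta_0]$. For almost every $\zeta$ it equals $[Y_\zeta']_I$.

**Step 3: control up to the tip.** We claim that

$$
\int_0^{\zeta_0}[H(\cdot,\zeta)]_{I_\zeta}\,d\zeta<\infty.\tag{6.4}
$$

Rescale (6.1), using $p^2-m(p-1)=-1-(p-1)\omega$. This gives
$$
[H(\cdot,\zeta)]_{I_\zeta}\lesssim\zeta^{-1}\|Y_\zeta\|_{C^{k,\alpha}(I)}+\zeta^{-1-(p-1)\omega}\big\||Y_\zeta|^p\big\|_{C^{k,\alpha}(I)}.
$$

We may assume $M>0$. Define $\lambda\in(0,1]$ by $\lambda^{p+1+1/p}=M/(M+D)$. Restrict $Y_\zeta$ to any subinterval of length $\lambda|I|$, and rescale it affinely to a function $\tilde Y$ on $I$. Then
$$
\|\tilde Y\|_{C^{k+1,\alpha}}\lesssim\|\tilde Y\|_{L^p}+[\tilde Y']_I\le\lambda^{-1/p}M+\lambda^{p+1}D\le2\lambda^{-1/p}M.
$$
The function $|\cdot|^p$ is homogeneous and locally $C^{k,\alpha}$, so $\||\tilde Y|^p\|_{C^{k,\alpha}}\lesssim\lambda^{-1}M^p$. Scaling back,
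$$\|Y_\zeta\|_{C^{k,\alpha}(I)}\lesssim\lambda^{-p-1}M,\qquad\big\||Y_\zeta|^p\big\|_{C^{k,\alpha}(I)}\lesssim\lambda^{-p-1}M^p.$$

Now $\lambda^{-p-1}M=M^{1-\vartheta}(M+D)^\vartheta$, where $\vartheta=\frac{p+1}{p+1+1/p}<1$. It follows that
$$
[H(\cdot,\zeta)]_{I_\zeta}\lesssim\Theta(\zeta)\big(1+D(\zeta)\big),\qquad\Theta=\zeta^{-1+\omega(1-\vartheta)}\big(1+(\zeta^{-\omega}M)^p\big).
$$
By (6.2) and $\omega>0$, we have $\Theta\in L^1(0,\zeta_0)$. The intervals $I_\zeta$ are nested, so (6.3) gives
$$D(\zeta)\le D(\zeta_0)+C\int_\zeta^{\zeta_0}\Theta\,(1+D)\,d\zeta'.$$
By Gronwall's inequality $D$ is bounded, and (6.4) follows.

**Step 4: extracting the singularity.** Since $|z|^p$ is not a polynomial on $I$, there is $\psi\in C_c^\infty(-z_0,z_0)$ that is orthogonal to all polynomials of degree at most $k+1$ and satisfies $\int|z|^p\psi=1$. Put
$$\mathcal L_\delta\phi=\delta^{-p}\int\phi(\delta z)\psi(z)\,dz.$$
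Taylor's formula gives two facts. First, $|\mathcal L_\delta\phi|\lesssim[\phi]_{I_\delta}$. Second, $\mathcal L_\delta\phi\to0$ as $\delta\to0$ if $\phi$ is $C^{k+1}$ near $0$.

For almost every $\zeta$, the function $AU(\cdot,\zeta)$ is $C^{k+1}$. If $U(0,\zeta)\neq0$, then $|U(\cdot,\zeta)|^p$ is also $C^{k+1}$ near $0$. If $U(0,\zeta)=0$, then $U(\delta z,\zeta)/\delta\to U_\xi(0,\zeta)z$ uniformly in $z$. Hence
$$
\lim_{\delta\to0}\mathcal L_\delta H(\cdot,\zeta)=-B(0,\zeta)\,|U_\xi(0,\zeta)|^p\,1_{\{U(0,\zeta)=0\}}.
$$

By (6.3),
$$
\int_\delta^{\zeta_0}\mathcal L_\delta H(\cdot,\zeta)\,d\zeta=\mathcal L_\delta U_\xi(\cdot,\zeta_0)-\mathcal L_\delta W(\cdot,\delta).
$$
The first term on the right tends to $0$, because $U(\cdot,\zeta_0)$ is smooth. For almost every $\delta$ we have $\mathcal L_\delta W(\cdot,\delta)=-\int Y_\delta\psi'=O(M(\delta))$. By (6.2), this tends to $0$ along a suitable sequence $\delta\to0$. Dominated convergence, justified by (6.4), now gives
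$$\int_0^{\zeta_0}B(0,\zeta)\,|U_\xi(0,\zeta)|^p\,1_{\{U(0,\zeta)=0\}}\,d\zeta=0.$$
Since $B>0$ and $\zeta_0$ is arbitrarily close to $2L$, the proposition follows. ∎

### 6.2. Smooth data that violate the constraint

**Lemma 10.** *For each small $L$ there are radial $f_\epsilon,g_\epsilon\in C_c^\infty(\{L/2<|x|<2L\})$, for $0<\epsilon\le1$, of size $O(\epsilon)$ in every $C^j$, with the following property. No radial weak solution on $\mathcal Z_L$ has smooth data that agree with $(f_\epsilon,g_\epsilon)$ on this annulus.*

*Proof.* For small $c\in(0,L/4)$, consider the square
$$\mathcal Q=\{-c\le\xi\le0,\ 2L-c\le\zeta\le2L\}.$$
Its diagonal $\zeta=\xi+2L$ is the segment $\{t=0,\ L-c\le r\le L\}$. The triangle $\mathcal Q^+=\mathcal Q\cap\{t\ge0\}$ is the future domain of dependence of that segment. Let $\mathcal Q^-=\mathcal Q\cap\{t\le0\}$.

Put $\phi(\zeta)=\exp\big(-1/(\zeta-2L+c/2)\big)$ for $\zeta>2L-c/2$, and $\phi=0$ otherwise. Then $|\phi^{(j)}|\le C_{j,\beta}\phi^\beta$ for all $j$ and all $\beta\in(0,1)$.

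For $\epsilon,\delta\in[0,1]$, solve the Goursat problem
$$
Y(\xi,\zeta)=\phi(\zeta)+\delta-\xi+\int_\xi^0\!\!\int_\zeta^{2L}\tilde H\,d\zeta'd\xi',\qquad\tilde H=AY-\epsilon^{p-1}B|Y|^p.
$$
If $c$ is small, independently of $\epsilon$ and $\delta$, the contraction principle gives a $C^1$ solution on $\mathcal Q$ with $|Y|\le4$ and $|Y_\xi+1|\le\frac12$. It depends continuously on $\delta$, and

$$
Y\approx\phi(\zeta)+\delta+|\xi|.\tag{6.5}
$$

For $\delta>0$ the solution is positive, hence smooth. We bound its derivatives uniformly in $\epsilon$ and $\delta$.

We claim that $|\partial_\zeta^jY|\le C_{j,\beta}Y^\beta$ on $\mathcal Q$, for all $j\ge0$ and all $\beta\in(0,1)$. This is clear for $j=0$. Assume it for all orders below $j$. Each term in Faà di Bruno's formula for $\partial_\zeta^i(Y^p)$, with $i<j$, is then $O(Y^{p-l+l\beta})$ for some $l\le i$. Taking $\beta$ close to $1$ shows that these terms are bounded, so $\partial_\zeta^{j-1}\tilde H$ is bounded. By (6.5), for every $\beta\in(0,1)$,
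$$
|\partial_\zeta^jY|=\Big|\phi^{(j)}-\int_\xi^0\partial_\zeta^{j-1}\tilde H\,d\xi'\Big|\lesssim\phi^\beta+|\xi|\lesssim Y^\beta.
$$
This proves the claim.

On $\mathcal Q^-$, the function $Y$ has a uniform positive lower bound by (6.5). So the identity $Y_\xi=-1-\int_\zeta^{2L}\tilde H\,d\zeta'$ bounds all $\partial_\xi^jY$ there by induction; the path of integration stays in $\mathcal Q^-$. The equation $Y_{\xi\zeta}=\tilde H$ then bounds all mixed derivatives.

Let $\delta\to0$. The solution $Y$ with $\delta=0$ is bounded in every $C^j(\mathcal Q^-)$, uniformly in $\epsilon$. The function $\epsilon Y$ solves (6.1). The Cauchy data of $r^{-m}\epsilon Y$ on $[L-c,L]$ are smooth and $O(\epsilon)$ in every $C^j$, and the first is positive at $r=L$. Extend them to $(f_\epsilon,g_\epsilon)$ by Seeley's extension operator and a cutoff.

By one-dimensional uniqueness, any radial weak solution as in the statement has $U=\epsilon Y$ on $\mathcal Q^+$. So for all $\zeta\in(2L-c,2L-c/2)$ we have $U(0,\zeta)=0$, and the left $\xi$-derivative of $U$ there is at most $-\epsilon/2$. This contradicts Proposition 9. ∎

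### 6.3. Conclusion

Let $(\varepsilon_j)$ be a sequence in $\mathcal E$ in which every element occurs infinitely often. Let $L_j=4^{-j}L_0$, with $L_0$ small. By Lemma 10, choose data $(f_j,g_j)$ for the radius $L_j$ with $\|(f_j,g_j)\|_{C^j}\le2^{-j}\varepsilon_j$. Then
$$(f,g)=\sum_j\varepsilon_j^{-1}(f_j,g_j)$$
is radial and belongs to $C_c^\infty$.

The annuli $\{L_j/2<|x|<2L_j\}$ are disjoint. So for each $\varepsilon\in\mathcal E$, the data $\varepsilon(f,g)$ agree with $(f_j,g_j)$ on the $j$-th annulus for infinitely many $j$. Hence there is no radial weak solution on any $\mathcal Z_L$.

By Lemma 4 and rotation invariance, a Strichartz solution with radial data is radial in a small backward cone, and this cone contains some $\mathcal Z_L$. So there is no Strichartz solution either. The change of variables in Section 2 acts linearly and invertibly on the data, so Theorem 2 follows. ∎
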